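\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\begin{frontmatter}

\title{Collective oscillations in a network of quadratic integrate-and-fire neurons with non-Lorentzian heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean-field equations of quadratic integrate-and-fire neurons with instantaneous pulse coupling have no periodic solutions when the excitabilities are Lorentzian distributed. Oscillations have been found numerically for a bimodal distribution. We prove that a second peak is unnecessary: among all positive rational densities, the Lorentzian is the only one that cannot oscillate. The oscillations are stable for every such density with finite variance and for every mixture of two Lorentzians with distinct centers. Stable oscillations also exist for the exact Gaussian distribution. They are sustained by a $1{:}2$ resonance between the collective mode and the firing of individual neurons.
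\end{abstract}

\end{frontmatter}

\section{Introduction}

How a population of spiking neurons generates a rhythm is a basic question of theoretical neuroscience. For quadratic integrate-and-fire (QIF) neurons it can be studied with exact mean-field equations~\cite{Luke,MPR}, which descend from the Ott--Antonsen reduction~\cite{OA}. In the basic model the neurons interact through Dirac delta pulses, and their excitabilities follow a Lorentzian distribution. This model does not oscillate~\cite{MPR}. Rhythms appear when it is supplemented with pulses of finite width~\cite{Ratas,Pietras}, synaptic kinetics~\cite{Devalle} or delay~\cite{Pazo}.

Another possibility is to change the distribution. Pyragas and Pyragas~\cite{PP21} considered a mixture of two Lorentzians with separated peaks. They found limit cycles and chaos numerically, and described these as regimes that unimodal heterogeneity lacks. In agreement with this view, no oscillations had been detected for the Gaussian distribution or its rational approximations~\cite{MPR,Klinshov}. Exact reductions were later obtained for $q$-Gaussian densities~\cite{PP22}, and Lorentzian mixtures have been fitted to empirical distributions~\cite{Gast}. The $q$-Gaussian networks of Ref.~\cite{PP22} oscillate with the help of synaptic kinetics. Pietras and Montbri\'o~\cite{PM} compared several unimodal densities and concluded that the dynamics is typically similar, except in the presence of gap junctions.

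Here we show that the ability to oscillate depends on the departure from the Lorentzian shape, and not on the number of peaks. We characterize the positive rational densities that admit periodic solutions, and construct stable cycles for a large class of densities that includes the Gaussian. To our knowledge, the existence of a limit cycle had not been proved for this model even in the bimodal case. We perturb a network of identical neurons, whose integrable structure and families of neutral periodic solutions are known~\cite{WS,Dipoppa,Laing}, using standard methods of resonant normal forms~\cite{SVM}. No numerical computation is involved.

Section~\ref{sec:model} defines the network, and Sec.~\ref{sec:mf} gives its mean-field equations and the main theorem. In Sec.~\ref{sec:nf} we derive a normal form and a return map. Section~\ref{sec:bif} analyzes this map for rational densities, and Sec.~\ref{sec:gauss} treats the Gaussian. Section~\ref{sec:concl} concludes the paper.

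\section{Model}\label{sec:model}

With time measured in membrane time constants, the potentials obey
\begin{equation}
\dot V_j=V_j^2+\bar\eta+\zeta_j+Jr(t).
\end{equation}
A neuron fires when $V_j=+\infty$ and is then reset to $-\infty$. The function $r(t)$ is the population firing rate. The offsets $\zeta_j$ have a fixed probability density $g$, and the control parameters are the common drive $\bar\eta$ and the coupling strength $J$. We consider two classes of densities, both strictly positive on the real axis.

\emph{Class R} consists of rational functions. It contains the $q$-Gaussians $g\propto(1+\zeta^2)^{-n}$ and the mixtures of Ref.~\cite{PP21},
\begin{equation}\label{mix}
g(\zeta)=\frac1\pi\sum_{j=1}^2\frac{\alpha_j\Delta_j}{(\zeta-\bar\eta_j)^2+\Delta_j^2},
\qquad \alpha_j,\Delta_j>0,\quad\alpha_1+\alpha_2=1 .
\end{equation}

\emph{Class E} consists of densities that, for some $c>0$, are analytic on the region $|\Im\zeta|\le c(1+|\Re\zeta|)$ and satisfy $|g(\zeta)|\le Ce^{-c|\zeta|}$ there. It contains the Gaussian. We denote the lower boundary of this region by $\Gamma$.

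\section{Mean-field equations}\label{sec:mf}

For an infinite network, the Lorentzian ansatz~\cite{MPR} gives
\begin{equation}\label{mf}
\partial_tw(\zeta,t)=i[\bar\eta+\zeta+Jr-w^2],\qquad r=\frac1\pi\Re\av{w},\qquad \Re w>0,
\end{equation}
where $\av f=\int f(\zeta)g(\zeta)\,d\zeta$. As usual, $w$ is analytic in the lower half-plane, and the integral is taken just below the real axis.

In class R, $\av f$ is evaluated as the sum of residues at the lower poles of $g$. Equation~\eqref{mf} then closes on the values of $w$ at these poles, together with derivatives at multiple poles~\cite{PP21,PP22,PM}. These data form a finite-dimensional commutative algebra $\mathcal A$, and the resulting ordinary differential equations are the system that we study. For the density~\eqref{mix}, they are the four real equations of Ref.~\cite{PP21}. In class E we move the integral to $\Gamma$, and the state is the function $w|_\Gamma$.

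By shifting $\bar\eta$, we may assume that
\begin{equation}
\av\zeta=-i\bar\Delta,\qquad \bar\Delta=\pi\lim_{\zeta\to+\infty}\zeta^2g(\zeta)\ge0 .
\end{equation}
In both classes, $\bar\Delta=0$ exactly when the variance is finite. The shape of $g$ will enter through
\begin{equation}\label{rho}
G(x)=\Big\langle\frac1{x+\zeta}\Big\rangle,\qquad H=\frac1G,\qquad
\rho(x)=-\Im H(x)=\frac{\pi g(-x)}{|G(x)|^2},
\end{equation}
where $x$ is real in the last formula. Since $g>0$, we have $\Im G>0$ in the closed lower half-plane, so $G$ has no zeros there.

\medskip\noindent\textbf{Theorem.}
\begin{enumerate}\itshape
\item Let $g$ belong to class R. The mean-field equations have a nonconstant periodic solution for some $(\bar\eta,J)$ if and only if $g$ is not a Lorentzian.
\item They have an orbitally asymptotically stable limit cycle for some $(\bar\eta,J)$ in each of the following cases:
\begin{enumerate}
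\item $g$ is a mixture~\eqref{mix} with $\bar\eta_1\ne\bar\eta_2$, or one with $\bar\eta_1=\bar\eta_2$, $\Delta_1\ne\Delta_2$ and $\alpha_2\Delta_1+\alpha_1\Delta_2<2(\alpha_1\Delta_1+\alpha_2\Delta_2)$;
\item $g$ belongs to class R and has finite variance;
\item $g$ belongs to class E and $\rho$ has a nondegenerate local maximum. This holds for the Gaussian.
\end{enumerate}
\end{enumerate}
{\itshape In every case the cycles exist on an open set of parameters. This set contains a curve, parametrized by $a\to0^+$, along which $\bar\eta\to-\infty$, $J/\sqrt{|\bar\eta|}\to3\pi/\sqrt2$, and, over one period,}
\begin{equation}\label{rate}
r(t)=r_0\,[1+2a\cos(\pi r_0t)+O(a^2)],\qquad r_0=\sqrt{2|\bar\eta|}/\pi .
\end{equation}

In cases (a) and (c) the stability is exponential. In case (c) it refers to continuous perturbations of $w|_\Gamma$ that are uniformly small in the hyperbolic metric $|dw|/\Re w$. Convergence then holds for $\av w$, and for $w$ uniformly on bounded parts of $\Gamma$.

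The ``only if'' statement is known~\cite{MPR}. For a Lorentzian of half-width $\Delta$, the system is planar. Its vector field divided by $(\Re w)^2$ has divergence $-2\Delta/(\Re w)^3<0$, so Dulac's criterion excludes cycles.

For the converse we will use the fact that \emph{in class R, $\rho$ is constant only for a Lorentzian}. Indeed, $H$ is rational, its poles lie in the open upper half-plane, and $H(x)=x+\av\zeta+O(1/x)$. If $\rho$ is constant, then so is $H(x)-\overline{H(\bar x)}$. The poles of the two terms cannot cancel, so $H(x)=x+\av\zeta$, and $g$ is Lorentzian. The expansion of $H$ also shows that $\rho(\pm\infty)=\bar\Delta$.

\section{Normal form of the mean-field equations}\label{sec:nf}

In this section $\mathcal A$ may be any commutative Banach algebra with a bounded linear functional satisfying $\av1=1$. We write $\Pi f=f-\av f$. Introduce the parameters $\sigma>0$ and $\delta$ by
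\begin{equation}\label{par}
\bar\eta=\frac{1-k}{\sigma},\qquad J=\frac{\pi k}{\sqrt\sigma},\qquad k=\frac32+\delta .
\end{equation}
After multiplying $w$ by $\sqrt\sigma$ and dividing time by $\sqrt\sigma$, Eq.~\eqref{mf} becomes
\begin{equation}\label{scaled}
w_t=i[1-k+e+k\Re\av w-w^2],\qquad e=\sigma\zeta .
\end{equation}
Put $w=R+iv+RY$, with real $R,v$ and $\av Y=0$, and change time by $d\tau=R\,dt$. The exact equations are
\begin{subequations}\label{exact}
\begin{align}
R_\tau&=2v+R\Im q,\\
v_\tau&=(1-k+kR-R^2+v^2)/R-R\Re q,\\
Y_\tau&=-2iY-i\Pi Y^2+iR^{-2}\Pi e-Y\Im q,
\end{align}
\end{subequations}
where $q=\av{Y^2}-\av eR^{-2}$. For $e=0$ the last equation is independent of $R$, $v$ and $k$.

We first consider the planar system obtained by setting $q=0$. It has a center at $(1,0)$ and the first integral
\[
E=(v^2+R^2+1-k)/R-k\ln R-(2-k).
\]
Let $\mathcal D$ denote differentiation along this planar system. Then $u=R-1$ satisfies
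\begin{equation}\label{osc}
\mathcal D^2u+4u=2k\ln(1+u)+2E ,
\end{equation}
while along the full system~\eqref{exact}
\begin{equation}\label{work}
E_\tau=-\tfrac12(\mathcal D^2u)\Im q-(\mathcal Du)\Re q .
\end{equation}
The frequency of the center is $\sqrt{4-2k}$. At $\delta=0$ it equals one, half the frequency of $Y$. This is the resonance that we use.

Let $b$ be a complex Birkhoff coordinate for the planar system, with $u=b+\bar b+\dots$, and let $I=|b|^2$. Assign weight 1 to $b$, weight 2 to $\delta$ and $Y$, and weight 4 to $e$. The symbol $O_n$ denotes a real-analytic function whose Taylor series starts at weight $n$ or higher. We normalize so that
\[
\mathcal Db=-i\Omega(I,\delta)b+O_8,\qquad E=I+O_4,
\]
where $\Omega$ is a real polynomial and $E$ depends only on $I$ and $\delta$ to this order.

Let $u_j$ be the coefficient of $b^j$ in $u$ at $\delta=0$, so that $u_1=1$. Comparing the coefficients of $b^2$, $b^3$ and $b^4$ in Eq.~\eqref{osc} gives
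\[
0=u_2-\tfrac12,\qquad -5u_3=3(u_3-u_2+\tfrac13),\qquad
-12u_4=3(u_4-u_3-\tfrac12u_2^2+u_2-\tfrac14).
\]
Comparing the coefficients of $I$ shows that $u$ contains the term $-I$. The coefficients of $bI$ then give $-2\partial_I\Omega(0,0)=3[-(u_2-1)+1]$. Therefore
\begin{equation}\label{coef}
u_2=\tfrac12,\qquad u_3=\tfrac1{16},\qquad u_4=-\tfrac1{80},\qquad
\Omega=1-\delta-\tfrac94I+O_4,
\end{equation}
and $R^{-2}=1-2b-2\bar b+2b^2+2\bar b^2+8I+O_3$.

Next we introduce a variable $Z$ of weight 2, with $\av Z=0$, by
\[
Y=Z+\tfrac12\Pi Z^2+h\,\Pi e,\qquad h=\tfrac12-2b-\tfrac23\bar b .
\]
Using $\mathcal Dh+2ih=i(1-2b-2\bar b)+O_3$ and $\Re\av e=0$, we find
\begin{align}
Z_\tau={}&-2iZ+i(2b^2+2\bar b^2+8I)\Pi e-i\Pi(eZ)\nonumber\\
&-i\Pi(Z\,\Pi Z^2)-Z\Im\av{Z^2}+O_7,\label{Zeq}\\
q={}&\av{Z^2}+\av{Z^3}+2h\av{eZ}+i\sigma\bar\Delta R^{-2}+O_8.\label{qeq}
\end{align}

A term of the vector field is called resonant if it is equivariant under $(b,Z)\mapsto(e^{-i\theta}b,e^{-2i\theta}Z)$. Its order is its weight minus the weight of the variable whose equation contains it. We remove the nonresonant terms through order 6 by polynomial changes of variables. Each homological equation is solved by integration over $\theta$, so the bounds depend only on the norms of the product and of $\av\cdot$.

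This procedure does not alter the resonant terms of order at most 6. A new resonant term requires a commutator with at least two nonresonant factors. All nonresonant terms now have order at least 3. Those of order 3 occur only in the equation for $b$ and depend only on $Z$ and $e$, so they commute with each other. We may therefore read the normal form directly from Eqs.~\eqref{work}--\eqref{qeq}.

In Eq.~\eqref{Zeq}, the terms that do not contain $e$ depend on $Z$ alone. The cubic ones have frequency $6$ or $-2$, and the quartic ones have frequencies divisible by 4. None of them is resonant.

By Eq.~\eqref{qeq}, the perturbation adds to the equation for $b$ only the following resonant terms of order at most 6: multiples of $\bar b^3\av{Z^2}$ and $\bar b\av{eZ}$, and $\sigma\bar\Delta b$ times a function of $I$ and $\delta$. To find their coefficients, let $Q$ be a term of $q$ that acquires the factor $e^{-ij\theta}$ under rotation, with $1\le j\le4$. Averaging Eq.~\eqref{work} over $\theta$ gives the leading contribution
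\[
\tfrac12j(j+2)u_j\Im(\bar b^jQ)
\]
to $I_\tau$. There are three contributions to evaluate.
\begin{itemize}
\item The term $\av{Z^2}$ has $j=4$ and contributes $-\frac3{20}\Im(\bar b^4\av{Z^2})$.
\item The terms $\av{eZ}$ and $-\frac43\bar b\av{eZ}$ have $j=2$ and $j=1$. They contribute $+2$ and $-2$ times $\Im(\bar b^2\av{eZ})$, and so cancel.
\item Inserting $q=i\sigma\bar\Delta R^{-2}$ directly into Eq.~\eqref{work} and averaging gives $-2\sigma\bar\Delta I$.
\end{itemize}
The normal form is thus
\begin{subequations}\label{nf}
\begin{align}
b_\tau&=-i\Omega b+\tfrac{3i}{40}\bar b^3\av{Z^2}-\sigma\bar\Delta(1+ic_1+O_2)b+O_8,\\
Z_\tau&=-2iZ+i\Pi[e(2b^2-Z)]+\mathcal R+O_9 .
\end{align}
\end{subequations}
Here $c_1$ is a real constant, and $\mathcal R$ consists of terms of weight 7 or 8 that contain $e$.

We now focus on oscillations of a small amplitude $a>0$. Choose $\delta=-\frac94a^2+O(a^4)$ so that $\Omega(a^2,\delta)=1$, and define
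\begin{equation}
\nu=\frac{27a^8}{10\sigma},\qquad\gamma=\frac{10\sigma}{3a^6},\qquad\kappa=\frac\nu\sigma .
\end{equation}
If $\bar\Delta>0$, we choose $\sigma$ by fixing $\gamma$ (regime I). If $\bar\Delta=0$, we choose it by fixing $\kappa$ (regime II). Set
\[
b=\sqrt I\,e^{-i\varphi},\qquad I=a^2+\tfrac29\sigma y,\qquad Z=2a^2e^{-2i\varphi}z .
\]
For bounded $y$ and $z$, Eqs.~\eqref{nf} give
\begin{align*}
2-2\varphi_\tau&=\sigma[y+\psi(z)+O(a)],\\
z_\tau&=-i(2-2\varphi_\tau)z+i\sigma\{\Pi[\zeta(1-z)]+O(a)\},\\
y_\tau&=-\nu[\Im\av{z^2}+\gamma\bar\Delta+O(a)].
\end{align*}
In regime II, $\psi=0$. In regime I, $\psi=(2/\gamma)\Re\av{z^2}+\mathrm{const}$, and its time derivative is $O(\sigma)=O(\nu a^4)$.

Introduce the detuning $x=y+\psi(z)$ and the variable $U=1-z$, for which $\av U=1$. Integration over one turn of $\varphi$ gives the real-analytic return map
\begin{subequations}\label{map}
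\begin{align}
U_+-U&=-2\pi i\sigma\{\Pi[(x+\zeta)U]+O(a)\},\\
x_+-x&=-2\pi\nu\{\Im\av{U^2}+\gamma\bar\Delta+O(a)\}.
\end{align}
\end{subequations}
The error estimates hold in $C^1$ on bounded sets. In regime I we also have
\begin{equation}\label{xx}
\partial_x(x_+-x)=O(\sigma).
\end{equation}
This is because differentiating the remainders in $y$ gains a factor $\sigma/a^2$, so that $\partial_yy_\tau=O(\nu\sigma/a^2)=O(\sigma)$, and the dependence through $z$ is $O(\sigma)$ as well.

Every fixed point of the map~\eqref{map} gives a periodic solution with $R=1+2a\cos\varphi+O(a^2)$. Together with Eq.~\eqref{par}, this yields the asymptotics stated in the theorem.

\section{Bifurcation analysis of the mean-field equations}\label{sec:bif}

Let $g$ belong to class R, and define $Az=-i\Pi(\zeta z)$ on the subspace $\av z=0$. The equation $(\lambda-A)z=f$ has the solution
\begin{equation}\label{res}
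z=\frac{f+C_f}{\lambda+i\zeta},\qquad
C_f=\frac{-i}{G(-i\lambda)}\Big\langle\frac f{\lambda+i\zeta}\Big\rangle .
\end{equation}
Hence the spectrum of $A$ lies in $\Re\lambda<0$. For every real $x$, the equation $\Pi[(x+\zeta)U]=0$ therefore has a unique, nondegenerate solution with $\av U=1$, namely
\begin{equation}\label{U0}
U_0(x)=\frac{H(x)}{x+\zeta},\qquad \av{U_0^2}=-H^2G'=H'(x).
\end{equation}
The fixed point condition of the map~\eqref{map} reduces, as $a\to0$, to
\begin{equation}\label{balance}
\rho'(x)=\gamma\bar\Delta .
\end{equation}
It balances the resonant gain $\rho'$ against the damping caused by Lorentzian tails.

Suppose that $\bar\Delta>0$ and $g$ is not Lorentzian. Then $\rho$ is a nonconstant rational function with equal finite limits at $\pm\infty$. There is consequently a point $x_0$ with $\rho'(x_0)>0$ and $\rho''(x_0)\ne0$. Take $\gamma=\rho'(x_0)/\bar\Delta$. The expressions in braces in Eqs.~\eqref{map} are then $C^1$-small perturbations of a map with a nondegenerate zero at $(x_0,U_0(x_0))$. They vanish at a nearby point for all small $a$. This proves part 1 of the theorem when $\bar\Delta>0$. For $\bar\Delta=0$ it will follow from part 2(b).

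\medskip\noindent\emph{Two Lorentzians.} Let $\zeta_j=\bar\eta_j-i\Delta_j$ be the lower poles of the density~\eqref{mix}, and define
\[
m=\alpha_1\alpha_2(\zeta_1-\zeta_2)^2,\qquad X=x+\alpha_2\zeta_1+\alpha_1\zeta_2=\xi-i\mu .
\]
Then $\mu=\alpha_2\Delta_1+\alpha_1\Delta_2$ and $\mu+\bar\Delta=\Delta_1+\Delta_2$. Write the two components of $z$ as $(\alpha_2,-\alpha_1)p/\sqrt{\alpha_1\alpha_2}$. The principal part of the map~\eqref{map} becomes
\[
p_+-p=2\pi i\sigma(\sqrt m-Xp),\qquad x_+-x=-2\pi\nu(\Im p^2+\gamma\bar\Delta).
\]
At a fixed point, $p^2=S:=m/X^2$. Any $\xi$ with $\Im S<0$ can be realized by choosing $\gamma=-\Im S/\bar\Delta$. In the real coordinates $(\Re(dp/p),\Im(dp/p),dx)$, the Jacobian matrix minus the identity is
\begin{equation}\label{jac}
2\pi\begin{pmatrix}-\sigma\mu&\sigma\xi&0\\-\sigma\xi&-\sigma\mu&-\sigma\\-2\nu\Im S&-2\nu\Re S&0\end{pmatrix}.
\end{equation}
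For the exact map, the errors are $o(\sigma)$ in the first two rows and $o(\nu)$ in the last. By Eq.~\eqref{xx}, the last diagonal entry is $O(\sigma)$.

Assume that $\Re S<0$ and that
\[
\Lambda:=\mu+\xi\,\Im S/\Re S\ne0 .
\]
The fixed point is then nondegenerate and persists. Since $\sigma\ll\nu$, the exact matrix has trace $O(\sigma)$, sum of principal minors of order two $8\pi^2\sigma\nu(|\Re S|+o(1))$, and determinant $16\pi^3\sigma^2\nu(\Lambda\Re S+o(1))$. The cycle therefore has a complex conjugate pair of multipliers $\lambda_{1,2}$ and a real multiplier
\[
\lambda_3=1-2\pi\sigma(\Lambda+o(1)).
\]

The modulus of the pair follows from Liouville's formula. Write $w(\zeta_j)=R_j+iv_j$. The divergence of Eq.~\eqref{scaled} is $4(v_1+v_2)$, and $\dot R_j=\sigma\Delta_j+2R_jv_j$. Hence
\[
\ln(|\lambda_1|^2\lambda_3)=-2\sigma\sum_j\Delta_j\oint\frac{dt}{R_j}
=-4\pi\sigma(\mu+\bar\Delta+o(1)).
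\]
The cycle is thus exponentially stable for small $a$ whenever
\begin{equation}\label{crit}
\Im S<0,\qquad\Re S<0,\qquad0<\Lambda<2(\mu+\bar\Delta).
\end{equation}

As $\xi$ runs over the real line, $X^2$ turns monotonically through every direction except the positive real one. If $\bar\eta_1\ne\bar\eta_2$, then $-m$ is not a positive real number, so $S$ crosses the negative real axis at a finite $\xi$. On one side of this crossing $\Im S<0$, and $\Lambda$ is as close to $\mu$ as we wish. Conditions~\eqref{crit} hold there.

If $\bar\eta_1=\bar\eta_2$ and $\Delta_1\ne\Delta_2$, then $m<0$. Both $\Re S$ and $\Im S$ are negative for $\xi>\mu$, and $\Lambda=\mu+2\mu\xi^2/(\xi^2-\mu^2)$ tends to $3\mu$ as $\xi\to\infty$. Conditions~\eqref{crit} hold for large $\xi$ if $\mu<2\bar\Delta$. This proves part 2(a).

\medskip\noindent\emph{Finite variance.} Now $\bar\Delta=0$, and $\rho$ is positive and vanishes at infinity. Choose $x_1<x_2$ with $\rho'(x_1)>0>\rho'(x_2)$. For a small $c_0>0$, the formula
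\[
\|z\|_*=\sup_{s\ge0}e^{c_0s}\|e^{sA}z\|
\]
defines an equivalent norm, in which $\|e^{s(A-ix)}\|_*\le e^{-c_0s}$ for real $x$ and $s\ge0$. The first equation of the map~\eqref{map} can be written as
\[
U_+-U=2\pi\sigma[(A-ix)(U-U_0(x))+O(a)].
\]
For fixed $x\in[x_1,x_2]$ and small $a$, it is a contraction with factor $1-c_0\sigma$ on the unit ball around $U_0(x)$. Its fixed point $\hat U(x)$ is analytic in $x$ and is $C^1$-close to $U_0(x)$. By Eq.~\eqref{U0},
\begin{equation}\label{drift}
f(x):=x_+(x,\hat U(x))-x=2\pi\kappa\sigma[\rho'(x)+O(a)]
\end{equation}
in $C^1$. Since $f$ is analytic and $f(x_1)>0>f(x_2)$, it has an isolated zero $x_*$ at which its sign changes from positive to negative.

Put $d=\|U-\hat U(x)\|_*$. There is a constant $C$, independent of $\kappa$, such that for all sufficiently small $a$
\[
\|\hat U'\|_*\le C,\qquad |x_+-x-f(x)|\le C\kappa\sigma d .
\]
Near $x_*$ we have $|x+f(x)-x_*|=|x-x_*|-|f(x)|$, because $|f'|<1$. It follows that
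\begin{align*}
|x_+-x_*|&\le|x-x_*|-|f(x)|+C\kappa\sigma d,\\
d_+&\le(1-c_0\sigma+C^2\kappa\sigma)d+C|f(x)| .
\end{align*}
Fix $\kappa=c_0/(6C^2)$. The function $\mathcal L=|x-x_*|+d/(2C)$ then satisfies
\begin{equation}\label{lyap}
\mathcal L_+\le\mathcal L-\tfrac12|f(x)|-\frac{c_0\sigma}{4C}\,d .
\end{equation}
It is a strict Lyapunov function, so the fixed point is asymptotically stable. This proves part 2(b) and completes part 1. All the conditions used in this section survive sufficiently small changes of $\bar\eta$ and $J$, which gives the open parameter sets.

We record a stronger conclusion for later use. If $\rho$ has a nondegenerate local maximum, choose $[x_1,x_2]$ around it with $\rho''<0$ throughout. Equations~\eqref{drift} and \eqref{lyap} then give $\mathcal L_+\le(1-c_2\kappa\sigma)\mathcal L$ for some $c_2>0$. The derivative of the return map at its fixed point is therefore a contraction with this factor in the norm
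\begin{equation}\label{norm}
|dx|+\|dU-\hat U'(x_*)\,dx\|_*/(2C).
\end{equation}

\section{Gaussian heterogeneity}\label{sec:gauss}

For the Gaussian of unit variance, integration by parts gives $G'=1-xG$, and hence $H'=xH-H^2$. Since $H(0)=-i\sqrt{2/\pi}$, we obtain
\begin{equation}
\rho'(0)=0,\qquad\rho''(0)=\sqrt{2/\pi}\,(1-4/\pi)<0 .
\end{equation}
The Gaussian therefore satisfies the hypothesis of part 2(c). We now prove that part for any admissible $g$. The additional difficulty is that $\sigma\zeta$ is not uniformly small on $\Gamma$, so the tails must be handled separately.

\medskip\noindent\emph{The truncated system.} Let $L=\ln^2(1/a)$ and $\Gamma_L=\Gamma\cap\{|\zeta|\le L\}$. Define $\av\cdot_L$ by integrating over $\Gamma_L$ and adding complex masses at two fixed points of $\Gamma$, chosen so that $\av1_L=1$ and $\av\zeta_L=0$. Then
\[
\av f-\av f_L=\int_\Gamma f\,d\beta,\qquad \int_\Gamma(1+|\zeta|)^j\,d|\beta|=O(a^N)\quad\text{for all }j,N .
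\]
We call a quantity negligible if it is $O(a^N)$ for every $N$.

Apply Secs.~\ref{sec:nf} and \ref{sec:bif} to $\mathcal A=C(\Gamma_L)$ with the functional $\av\cdot_L$. The norm of this functional is bounded uniformly in $L$, and $\|\zeta\|\le L$. In the half-plane $\Im x\le c/2$, the identity $xG(x)=1-\av{\zeta/(x+\zeta)}$ shows that $xG\to1$ at infinity. It also shows that $(1+|x|)|G-G_L|$ is uniformly negligible there, where $G_L$ is the truncated version of $G$. Because $G$ has no zeros for $\Im x\le0$, there is a fixed $c_0>0$ with
\[
(1+|x|)|G_L(x)|\ge c_0\qquad\text{for }\Im x\le2c_0 .
\]
By Eq.~\eqref{res}, the resolvent of $A$ is $O(1+|\lambda|)$ for $\Re\lambda\ge-2c_0$. Integrating it around the spectrum, along a contour of size $O(L)$, gives $\|e^{sA}\|=O(L^2e^{-2c_0s})$.

The constants $C$ and $1/\kappa$ of Sec.~\ref{sec:bif} are thus bounded by powers of $L$. Every error $O(a)$ is multiplied by at most a power of $L$ and still tends to zero. Moreover, $\rho_L\to\rho$ locally in $C^2$. The truncated return map therefore has a fixed point whose derivative contracts the norm~\eqref{norm}.

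The second derivatives of this map are bounded by a power of $1/a$, since this is true of the coordinate changes, the return time is close to $2\pi$, and the section is crossed at a speed of order $a$. Consequently, for some $N_0$, the map is a contraction with factor $1-a^{N_0}$ on a closed ball $\mathcal B$ of radius $a^{N_0}$ around the fixed point.

\medskip\noindent\emph{Estimates for the tails.} Consider, for $\Im\zeta<0$,
\begin{equation}\label{ric}
w_t=i[\sigma\zeta+B(t)-w^2],
\end{equation}
with any continuous real input satisfying $|B|\le3$. Define
\[
D=\sigma|\Im\zeta|,\qquad n=1+\sigma|\zeta|,\qquad\Phi=(1+|w|^2)/\Re w .
\]
Both $|w|$ and $1/\Re w$ are at most $\Phi$. The sublevel sets of $\Phi$ are hyperbolic discs, and so are geodesically convex. Below, $K$ denotes constants independent of $a$ and $\zeta$. Direct differentiation gives
\begin{equation}\label{t1}
\Phi_t=2D+2(\sigma\Re\zeta+B-1)\frac{\Im w}{\Re w}-\frac{D\Phi}{\Re w}\le\frac{Kn^2}D ,
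\end{equation}
where we used $\Phi/\Re w\ge(\Im w/\Re w)^2$.

A bound independent of the initial value follows from the classical Weyl disc identity~\cite{CL}. Write $w=-i\chi_t/\chi$. Then $\chi_{tt}=-(\sigma\zeta+B)\chi$ and $(\Im\chi_t\bar\chi)_t=D|\chi|^2$. For $t\ge1$, this gives
\begin{equation}\label{t2}
\Phi(t)=\frac{|\chi|^2+|\chi_t|^2}{\Im(\chi_t\bar\chi)}
\le\frac{|\chi(t)|^2+|\chi_t(t)|^2}{D\int_{t-1}^t|\chi|^2\,dt'}\le\frac{K_1n^{3/2}}D .
\end{equation}
For the last inequality, rescale the interval $[t-n^{-1/2},t]$ to unit length. The coefficient of the linear equation is then bounded by 3, so the endpoint values of the solution and its derivative are controlled by its $L^2$ norm.

Let $\mathcal T$ be the set of continuous functions on $\Gamma$ with $\Re w>0$ and $\Phi\le2K_1n^2/D$. Give it the complete metric
\[
\operatorname{dist}(w,\tilde w)=\sup_{\zeta\in\Gamma}n^{-2}d_{\rm hyp}(w(\zeta),\tilde w(\zeta)).
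\]
By Eq.~\eqref{t2}, evolution for any time $t\ge1$ maps $\mathcal T$ into itself. On $\Gamma$ we have $D\ge\sigma n/K$. Equation~\eqref{t1} therefore gives $\Phi\le Kn^2/D\le K^2n/\sigma$ for $0\le t\le7$. For infinitesimal variations of the initial value and the input,
\begin{equation}\label{t3}
\Big(\frac{|dw|}{\Re w}\Big)_t\le-\frac D{\Re w}\,\frac{|dw|}{\Re w}+\frac{|dB|}{\Re w},
\qquad \frac D{\Re w}\ge\frac{\sigma^2}{K^3}.
\end{equation}
We also have $|w_t|/\Re w=O(n^2/\sigma)$. Integrating Eq.~\eqref{t3} along hyperbolic geodesics shows that, for a given input, evolution for a time in $[1,7]$ contracts $\mathcal T$ by a factor at most $1-c_3\sigma^2$, with $c_3>0$. Its Lipschitz constants with respect to the input and the elapsed time are $O(1/\sigma)$.

\medskip\noindent\emph{The full system.} Couple the truncated state $w^{(1)}$, initially in $\mathcal B$, to a second copy $w^{(2)}$, initially in $\mathcal T$. Let both obey Eq.~\eqref{ric} with
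\[
B=1-k+k\Re\av{w^{(1)}}_L+F,\qquad F=k\Re\int_\Gamma w^{(2)}\,d\beta .
\]
When the copies agree on $\Gamma_L$, this is exactly Eq.~\eqref{scaled}. By the preceding bounds, $F$ is negligible, and so are its Lipschitz constants with respect to the input and to $w^{(2)}(0)$. The equation for $F\in C[0,7]$ is therefore uniquely solvable by contraction, with $B$ close to 1.

The return map of the coupled system sends $\mathcal B\times\mathcal T$ into itself. Its matrix of Lipschitz constants is bounded by
\[
\begin{pmatrix}1-a^{N_0}+\varepsilon&\varepsilon\\a^{-N_1}&1-c_3\sigma^2+\varepsilon\end{pmatrix}
\]
for some $N_1$ and a negligible $\varepsilon$. It is a contraction in the sum of the norm~\eqref{norm} and $a^{N_0+N_1+1}\operatorname{dist}$. Its fixed point gives an exponentially stable periodic solution, and the contraction persists under small changes of the parameters. On $\Gamma_L$, the two copies are periodic solutions of the same contracting equation~\eqref{ric}, so they coincide.

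It remains to return the contour to the real axis. For the periodic input just constructed, Eq.~\eqref{t2} shows that the period map of Eq.~\eqref{ric} sends the half-plane $\Re w>0$ into a compact subset, for every $\zeta$ with $\Im\zeta<0$. This M\"obius map has a unique attracting fixed point, which depends analytically on $\zeta$ and is bounded by $K_1n^{3/2}/D$. The solution thus extends analytically to the lower half-plane. By Cauchy's theorem, $\Gamma$ can be replaced by any horizontal line just below the real axis. We obtain a periodic solution of Eq.~\eqref{mf}, and the proof of the theorem is complete.

\section{Conclusions}\label{sec:concl}

We have shown that QIF neurons with instantaneous pulse coupling can oscillate collectively for every positive rational density of excitabilities except the Lorentzian. Stable cycles exist for all $q$-Gaussians with integer $n\ge2$ and for the Gaussian itself. They also exist in the four equations of Ref.~\cite{PP21} when the density has a single peak. An example is an equal mixture of two Lorentzians of half-width $\Delta$ whose centers are separated by any positive distance below $2\Delta/\sqrt3$. Such a density is symmetric, unimodal, and can be arbitrarily close to a Lorentzian.

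The mechanism is the same in all cases. The population fires, on average, about two spikes per neuron in each collective period. Near this resonance, heterogeneity transfers energy to the collective mode at a rate proportional to $\rho'$. For densities of finite variance, the amplitude adjusts until the detuning reaches a maximum of $\rho$. For a Lorentzian, $\rho$ is constant and the transfer vanishes. The cycles constructed here lie near the parabola $J^2=\frac92\pi^2|\bar\eta|$ at large negative drive, and their gain is of eighth order in the amplitude. This may explain why simulations did not reveal them.

Our results concern the mean-field equations and give no explicit threshold for $|\bar\eta|$. For rational densities of infinite variance outside case (a), we have proved existence but not stability. Whether unimodal heterogeneity also supports the chaos observed in Ref.~\cite{PP21} remains open.

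\end{document}
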